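\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\aft}{aft}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\IH}{\mathcal{IH}}
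\newcommand{\eps}{\varepsilon}

\title[Asymptotic normality of charge]{Asymptotic normality of charge on\\ semistandard tableaux of bounded content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the coefficients of the Kostka--Foulkes polynomials $K_{\lambda\mu}(q)$ when $\mu$ has many parts of bounded size. For $\mu=(k^n)$ with $k$ fixed, we classify the limit laws along all sequences of shapes $\lambda$. This describes the degrees in which irreducible representations occur in Kostant's harmonic polynomials, and the case $k=1$ is the theorem of Billey--Konvalinka--Swanson on the major index. For arbitrary $\mu$ with bounded parts, we prove asymptotic normality whenever $\lambda$ is at linear distance from certain walls of the dominance order. In place of a product formula, we use an asymptotic formula for the Schur coefficients of large powers of a symmetric function.
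\end{abstract}
\maketitle

\section{Introduction}

The Kostka--Foulkes polynomials are among the central objects of algebraic combinatorics. Lascoux and Sch\"utzenberger \cite{LS78} showed that
\[ K_{\lambda\mu}(q)=\sum_{T\in\SSYT(\lambda,\mu)}q^{\ch(T)}, \]
where $\ch$ is the \emph{charge} of a semistandard tableau of shape $\lambda$ and content $\mu$. They are Lusztig's $q$-analogues of weight multiplicities \cite{Lus83}, and they record graded multiplicities in the cohomology of Springer fibers \cite{GP92}. For $\mu=(k^n)$, the charges are Kostant's \emph{generalized exponents}: the degrees in which the representation of highest weight $\lambda-(k^n)$ occurs in the harmonic polynomials on $\mathfrak{sl}_n$ \cite{Kos63,Hes80}. Every irreducible representation of $PGL_n$ arises for some $k$.

We ask how these degrees are distributed. Write $\cX_{\lambda\mu}$ for the charge of a uniformly random element of $\SSYT(\lambda,\mu)$. We always assume that $\cX_{\lambda\mu}$ is non-constant, and we write $\cX^*_{\lambda\mu}$ for its normalization to mean $0$ and variance $1$. A sequence is \emph{asymptotically normal} if these normalizations converge in distribution to the standard normal law. When $\mu=(1^n)$, charge is equidistributed with the major index on $\SYT(\lambda')$, and the answer is known.

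\begin{Theorem}[\cite{BKS20}]\label{thm:bks}
The major index on $\SYT(\lambda)$ is asymptotically normal along a sequence of shapes if and only if $|\lambda|-\max\{\lambda_1,\lambda_1'\}\to\infty$.
\end{Theorem}

The proof of Theorem~\ref{thm:bks} reads the cumulants off the $q$-hook length formula. Later work on limit laws for $q$-hook formulas \cite{BS22}, large deviations \cite{MN22} and mod-$\phi$ convergence \cite{TT26} also starts from a product of $q$-integers. No such formula is known for $K_{\lambda\mu}(q)$ in general, or even for $K_{\lambda\mu}(1)$. Nevertheless, one statistic on shapes still governs the limit.

\begin{Definition}
Let $\lambda=(\lambda_1,\dots,\lambda_n)\vdash kn$, with zero parts allowed. Put
\[ a_r(\lambda)=\sum_{i=2}^n|\lambda_i-r|\quad(0\le r<k),\qquad a_k(\lambda)=\sum_{i=1}^n\max\{\lambda_i-k,0\}, \]
and let $\aft_k(\lambda)=\min_{0\le r\le k}a_r(\lambda)$.
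\end{Definition}

Thus $a_r$ measures the distance from $\lambda$ to the shape $(r^n)+((k-r)n)$, which has only one tableau of content $(k^n)$. For $k=1$ we recover the statistic in Theorem~\ref{thm:bks}.

\begin{Theorem}\label{thm:an}
Fix $k\ge1$, and consider any sequence of shapes $\lambda\vdash kn$ with contents $\mu=(k^n)$. Then $\cX_{\lambda\mu}$ is asymptotically normal if and only if $\aft_k(\lambda)\to\infty$. Moreover, $\Var\cX_{\lambda\mu}=\Theta(n^2\aft_k(\lambda))$ as $n\to\infty$.
\end{Theorem}

Let $\IH_M$ be the Irwin--Hall law, that of a sum of $M$ independent uniform variables on $[0,1]$. These are the only other continuous limits.

\begin{Theorem}\label{thm:all}
In the setting of Theorem~\ref{thm:an}, $\cX^*_{\lambda\mu}$ converges in distribution exactly when one of the following holds.
\begin{enumerate}[(i)]
\item $\aft_k(\lambda)\to\infty$. The limit is normal.
\item $n\to\infty$ and $\aft_k(\lambda)$ is eventually a constant $M$. The limit is $\IH_M^*$.
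\item The law of $\cX^*_{\lambda\mu}$ is eventually constant. The limit is discrete.
\end{enumerate}
\end{Theorem}

The method also treats contents with unequal parts. Recall that $K_{\lambda\mu}\ne0$ if and only if $\lambda_1'+\dots+\lambda_j'\le\mu_1'+\dots+\mu_j'$ for all $j$. For $j\ge\mu_1$ this is automatic. We require linear slack in the remaining inequalities.

\begin{Theorem}\label{thm:gen}
Fix $k\ge1$ and $\delta>0$. Consider any sequence of pairs with $|\lambda|=|\mu|$, $\mu_1\le k$ and $n=\ell(\mu)\to\infty$, such that $\lambda_1\le|\lambda|-\delta n$ and
\[ \lambda_1'+\dots+\lambda_j'\le\mu_1'+\dots+\mu_j'-\delta n\qquad\text{for }1\le j<\max\{\mu_1,2\}. \]
Then $\cX_{\lambda\mu}$ is asymptotically normal and has variance $\Theta(n^3)$.
\end{Theorem}

\begin{Example}
Take $\mu=(2^n)$. The shapes $(n,n)$ and $(4^{n/2})$ give normal limits, as do shapes of size $2n$ with $O(\sqrt n)$ rows and columns. The shape $(n+1,2,1^{n-3})$ has $a_1=2$ and gives $\IH_2^*$.
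\end{Example}

\begin{Remark}
Kousidis and Schulte-Geers \cite{KS15} proved central limit theorems for fusion products and Demazure modules of $\mathfrak{sl}_2$. Multiplicities in large tensor powers of a group of fixed rank were estimated in \cite{TZ04,PR18}. Here the rank may grow, and $\lambda$ may have any number of rows and columns of linear length.
\end{Remark}

The main tool is Theorem~\ref{thm:power}, an asymptotic formula for $\langle F^m,s_\lambda\rangle$ with $F$ Schur-positive. For $F=h_k$ it gives the Kostka number $K_{\lambda,(k^m)}$ up to a factor $1+o(1)$, with a constant that we do not evaluate. To prove it, we compare the chain of subshapes of a random tableau with an explicit Markov chain, as in importance sampling. The coordinates are those of Vershik--Kerov \cite{VK81} and Kerov--Olshanski; see \cite{IO02}. We deduce a Wick formula for blocks of letters, similar in spirit to the approximate factorization of characters in \cite{Sn06}. A cluster expansion at $q=1$ then gives the moments of charge.

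Sections~\ref{sec:thoma} and \ref{sec:comb} contain background. Section~\ref{sec:power} proves the asymptotic formula, and Section~\ref{sec:blocks} applies it to tableaux. We establish the normal limits in Section~\ref{sec:an} and the remaining limits in Section~\ref{sec:ih}. Section~\ref{sec:future} lists open problems, including the case of unbounded $k$.

\section{Background on Thoma parameters}\label{sec:thoma}

We follow \cite{Mac95} for symmetric functions and \cite{BO17} for specializations.

\subsection{Specializations}
A \emph{specialization} $X$ is a countable set of \emph{colors} $b$ with summable parameters $x_b>0$. There are row colors, column colors, and at most one Plancherel color. They contribute the factors $(1-x_bz)^{-1}$, $1+x_bz$ and $e^{x_bz}$, respectively, to $\sum_jh_j(X)z^j$.

Each $s_\rho(X)$ is a series in the $x_b$ with nonnegative coefficients. If $X$ has $i$ row colors, $j$ column colors and nothing else, then $s_\rho(X)>0$ exactly when $\rho_{i+1}\le j$. If $X$ has a Plancherel color or infinitely many colors, then every $s_\rho(X)$ is positive. Specializations with $p_1(X)=1$ form a compact set, the Thoma simplex.

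\subsection{Thoma measures}
A \emph{Thoma measure} is a finite atomic measure $\nu$ on $\bR$ whose mass at each $u\ne0$ is an integer multiple of $|u|$. We view the atom at $u$ as a collection of colors of mass $m_b=|u|$ and position $u_b=u$. These are row colors if $u>0$ and column colors if $u<0$. An atom at $0$ is a Plancherel color. A bounded positive function $\varphi$ gives the specialization $X(\nu,\varphi)$ with $x_b=m_b\varphi(u_b)$. Put
\[ \cL_\nu(g)=\int\frac{g(u)-g(0)}{u}\,d\nu(u),\qquad\text{so that}\qquad p_a(X(\nu,\varphi))=\cL_\nu(u^a\varphi^a). \]
We call $M_d(\nu)=\cL_\nu(u^d)$, $d\ge1$, the \emph{moments} of $\nu$. The first is the total mass.

For an open set $V\subset\mathbb C$, let $\cB(V)$ be the dual of the space of bounded analytic functions on $V$. We identify $\nu$ with $\cL_\nu\in\cB(V)$.

\begin{Lemma}\label{lem:moments}
Let $\nu_*$ be a Thoma measure. Let $V$ be a finite union of disjoint discs with real centers, and let $I\subset V$ be a finite union of compact intervals with $0$ and the support of $\nu_*$ in its interior.
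\begin{enumerate}[(a)]
\item If sufficiently many moments of a Thoma measure $\nu$ are sufficiently close to those of $\nu_*$, then $\nu$ is supported on $I$, it has as many colors as $\nu_*$ in each disc not containing $0$, and $\|\nu-\nu_*\|_{\cB(V)}$ is as small as we like.
\item There are $C$ and $\theta<1$ such that, for $\nu,\nu'$ as in (a) and all $d$,
\[ \|\nu-\nu'\|_{\cB(V)}\le C\theta^d+C^d\max_{j\le d}|M_j(\nu)-M_j(\nu')|. \]
\end{enumerate}
\end{Lemma}
\begin{proof}
An atom at $u$ has mass at least $|u|$. Hence bounded mass gives bounded support, and convergence of moments gives weak convergence. The same inequality gives the first two claims in (a), and equicontinuity on $I$ gives the third. For (b), the Bernstein--Walsh theorem approximates $(g(u)-g(0))/u$ on $I$ within $C\theta^d$ by a polynomial of degree less than $d$. That polynomial is bounded on an interval, so its coefficients are at most $C^d$.
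\end{proof}

Let $\kappa$ be a partition with modified Frobenius coordinates $\alpha_i=\kappa_i-i+\frac12$ and $\beta_i=\kappa_i'-i+\frac12$, where $i$ runs along the diagonal. For $R>0$, let $\nu_{\kappa,R}$ have row colors of masses $\alpha_i/R$ and column colors of masses $\beta_i/R$. Telescoping along diagonal hooks gives
\begin{equation}\label{eq:contents}
\cL_{\nu_{\kappa,R}}(g)=\sum_{\square\in\kappa}\Big[g\Big(\frac{c(\square)+1/2}{R}\Big)-g\Big(\frac{c(\square)-1/2}{R}\Big)\Big],
\end{equation}
where $c(\square)$ is the column index minus the row index. Put
\[ D(\kappa)=\frac{\#\SYT(\kappa)}{|\kappa|!},\qquad H_\kappa(u)=u\prod_i\frac{(u-\alpha_i-\frac12)(u+\beta_i+\frac12)}{(u-\alpha_i+\frac12)(u+\beta_i-\frac12)}. \]
We use the Frobenius formula \cite[I.7, Ex.~7]{Mac95} in the following form. If $\kappa/\kappa^-$ is a border strip with $a$ cells and largest content $c$, then
\begin{equation}\label{eq:frob}
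\langle p_as_{\kappa^-},s_\kappa\rangle\frac{D(\kappa^-)}{D(\kappa)}=-\frac1a\operatorname*{Res}_{u=c}\ \prod_{j=0}^{a-1}H_\kappa(u-j),
\end{equation}
and the product has no other poles. Indeed, for $N\ge\ell(\kappa)$ we have $H_\kappa(u)=(u+N)\prod_{i\le N}\frac{u-1-\kappa_i+i}{u-\kappa_i+i}$, so the product telescopes to the usual expression.

\section{Combinatorial background}\label{sec:comb}

\subsection{Blocks}
Let $\alpha$ be a rearrangement of $\mu=(\mu_1,\dots,\mu_n)$, and let $T\in\SSYT(\lambda,\alpha)$ be uniform. A \emph{block} is an interval $B$ of letters. Let $\alpha_B$ be its content, and let $\rho_B$ be the shape of the jeu de taquin rectification of $T|_B$. For disjoint blocks $B_1,\dots,B_l$ and remaining content $\alpha'$, the Littlewood--Richardson rule \cite{Ful97} gives
\begin{equation}\label{eq:blocks}
\bP[\rho_{B_i}=\rho_i\text{ for all }i]=\frac{\langle h_{\alpha'}\prod_is_{\rho_i},s_\lambda\rangle}{K_{\lambda\mu}}\prod_iK_{\rho_i,\alpha_{B_i}}.
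\end{equation}
Given their shapes, the rectified tableaux are independent and uniform. Their joint law therefore depends on the contents of the blocks but not on their locations. We call this \emph{exchangeability}. The same statements hold for skew shapes.

Unless we say otherwise, $\alpha$ is a uniformly random rearrangement of $\mu$. A \emph{block statistic} is a fixed function of $(\alpha_B,\rho_B)$ for blocks of a fixed length. Since the parts of $\mu$ are bounded, block statistics are bounded.

If $\alpha_i=\alpha_{i+1}=j$, define $\eps_i=\eps_i(T)$ by $\rho_{\{i,i+1\}}=(j+\eps_i,j-\eps_i)$. It counts the letters $i+1$ left unmatched in a reading word when each $i+1$ is bracketed with a later $i$.

\subsection{Two formulas for charge}

\begin{Lemma}\label{lem:mayer}
There are power series $w_B(s)$, whose coefficients are block statistics, with $w_B=1$ for $|B|=1$ and $w_B=O(s^{|B|-1})$, such that
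\[ \bE e^{s\cX_{\lambda\mu}}=\sum_{\cP}\bE\prod_{B\in\cP}w_B(s). \]
Here $\cP$ runs over set partitions of $[n]$, and each expectation is computed on disjoint blocks having the sizes of the parts of $\cP$.
\end{Lemma}
\begin{proof}
Let $q=e^s$. In terms of raising operators \cite[III.6]{Mac95},
\[ \sum_\lambda K_{\lambda\mu}(q)s_\lambda=\prod_{i<j}\Big(1+\frac{(q-1)R_{ij}}{1-qR_{ij}}\Big)h_\mu. \]
Expand the product as a sum over graphs on $[n]$, and group the graphs by their connected components. The result is $\sum_\cP\prod_{B\in\cP}W_{\mu_B}$, where $W_{\mu_B}$ is divisible by $(q-1)^{|B|-1}$. It is a combination of functions $h_\gamma$ with $\gamma$ dominating $\mu_B$, so it involves only $s_\rho$ with $K_{\rho,\mu_B}>0$. Put $w_B=\langle W_{\mu_B},s_\rho\rangle/K_{\rho,\mu_B}$ at $\rho=\rho_B$, apply \eqref{eq:blocks}, and average over relabelings of $[n]$.
\end{proof}

Nakayashiki and Yamada \cite{NY97} identified charge with the energy function on a tensor product of one-row crystals. The energy is invariant under reordering the factors by combinatorial $R$-matrices \cite{SW99}, and the $R$-matrix of two equal factors is the identity. We need only the following consequence. Fix a rearrangement $\alpha$ with $\alpha_{n_0+1}=\dots=\alpha_n=j$. Then $\cX_{\lambda\mu}$ has the law of
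\begin{equation}\label{eq:energy}
c_0(T)+\sum_{i=n_0+1}^{n-1}(n-i)\eps_i(T),
\end{equation}
where $c_0$ depends only on the letters up to $n_0+1$, and $c_0=0$ if $n_0=0$.

\begin{Lemma}\label{lem:var}
In this situation, let $v_0=\Var\eps_i$, $v_1=\Cov(\eps_i,\eps_{i+1})$ and $v_2=\Cov(\eps_i,\eps_{i+2})$ for $i>n_0$, and put $v=v_0+2v_1-3v_2$. If $v_0>0$ and $n-n_0\ge5$, then $\Var\cX_{\lambda\mu}\ge c(n-n_0)^3v^2/v_0$ for an absolute constant $c>0$.
\end{Lemma}
\begin{proof}
Let $Y=\sum_{i=n_0+2}^{n-2}c_i\eps_i$, where $c_i$ is $n-i$ minus its average over this range. By exchangeability, $\Cov(c_0(T),\eps_i)$ is the same for all these $i$, and $\Cov(\eps_i,\eps_l)=v_2$ whenever $|i-l|\ge2$. Since $\sum c_i=0$, the covariance of $Y$ with \eqref{eq:energy} is $v\sum c_i^2$, while $\Var Y\le6v_0\sum c_i^2$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Schur coefficients of large powers}\label{sec:power}

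We work with several alphabets, indexed by a finite set $\cC$. A \emph{state} is a tuple $y=(y^c)_{c\in\cC}$ of partitions. Put $s_y=\bigotimes_cs_{y^c}$, $|y|=\sum_c|y^c|$ and $D(y)=\prod_cD(y^c)$. Measures, specializations and unions of discs are now tuples too.

Fix a finite sum $F=\sum_yF_ys_y$ with positive coefficients. For a real vector $t$ indexed by its support, let
\[ F_t=\sum_yF_ye^{t_y}s_y,\qquad Z_m(y;t)=\langle F_t^m,s_y\rangle. \]
We treat two cases together.
\begin{itemize}
\item In the \emph{dense} case, put $\sigma=1$.
\item In the \emph{sparse} case, $\cC=\{1,2\}$ and $F=1+c_1s_1\otimes s_1+\cdots$, where the other terms have $|y^1|=|y^2|\ge2$. We take $t_\varnothing=0$, and $\sigma>0$ is a small parameter.
\end{itemize}
The scale at time $m$ is $R=\sigma m$. Let
\[ F_{t,\sigma}=\sum_yF_ye^{t_y}\sigma^{|y^1|}s_y,\qquad f=\sigma^{-1}\log F_{t,\sigma}. \]
The \emph{base values} of $(t,\sigma)$ are $(0,1)$ in the dense case and $(0,0)$ in the sparse case. In the sparse case $f$ is analytic at $\sigma=0$, and at the base values it equals $c_1p_1\otimes p_1$.

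A \emph{grading} is a vector $\eta\in\bR^\cC$ such that $\sum_c\eta_c|y^c|$ takes a single value $e(\eta)$ on the support of $F$. Call $\nu$ \emph{admissible} if $\sum_c\eta_c\nu^c(\bR)=e(\eta)$ for all gradings. A state is admissible at time $m$ if $\nu_{y,R}$ is.

\begin{Definition}
An admissible $\nu_*$, with both masses equal to $1$ in the sparse case, is \emph{regular} if there is a function $\varphi_*$, bounded above and away from $0$, with the following properties. At the base values, $f$ is finite at $X_*=X(\nu_*,\varphi_*)$, and:
\begin{enumerate}[(R1)]
\item $x_b\,\partial f/\partial x_b=m_b$ for every color $b$.
\item $\partial f/\partial p_1^c>0$ for every $c\in\cC$.
\item If $(\eta_b)$ is bounded and $f((x_be^{s\eta_b})_b)$ has second derivative $0$ at $s=0$, then some grading takes the value $\eta_b$ on the alphabet of $b$, for every $b$.
\item $Z_m(y;0)>0$ whenever $R$ is large and $\nu_{y,R}$ is admissible and close to $\nu_*$.
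\end{enumerate}
\end{Definition}

The second derivative in (R3) is always nonnegative. In the dense case it is the variance of $\sum_b\eta_bN_b$, where the monomial $\prod x_b^{N_b}$ is chosen with probability proportional to its contribution to $F(X_*)$. If $\nu_*$ is regular for $F$ in the dense case, then its dilation by $L$, with masses multiplied by $L$, is regular for $F^L$ with the same $X_*$.

Fix a regular $\nu_*$. Throughout this section, $(t,\sigma)$ is near the base values, and neighborhoods of $\nu_*$ are meant in the sense of Lemma~\ref{lem:moments}(a).

\subsection{The exponential term}

\begin{Lemma}\label{lem:S}
There are a union of discs $U$ and an analytic function $S(\cL,t,\sigma)$, defined for $\cL$ near $\cL_{\nu_*}$ in $\cB(U)$, with the following properties. Its derivative in $\cL$ is evaluation at an analytic function $\psi$ on $U$. Put $\varphi=e^{-\psi'}$. For admissible $\nu$ near $\nu_*$, the specialization $X=X(\nu,\varphi)$ satisfies \textup{(R1)} at $(t,\sigma)$, and
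\begin{equation}\label{eq:S}
S=f(X)-\int(1+\log\varphi)\,d\nu,\qquad\nabla_tS=(\nabla_tf)(X).
\end{equation}
At $\nu_*$ and the base values, $X=X_*$.
\end{Lemma}
\begin{proof}
Regard $f$ as a function of finitely many power sums $P=(P_a^c)$. To remove the scaling symmetries, set
\[ \hat f=f+\tfrac12|\Pi\,\ell|^2,\qquad\ell=\big(\log(P_1^c/p_1^c(X_*))\big)_{c:\ \nu_*^c\ne0}, \]
where $\Pi$ is the orthogonal projection onto the restrictions of gradings. Let $\omega^c(z)=\sum_aa\,(\partial\hat f/\partial P_a^c)z^a$. Condition (R1) for $\hat f$ says that $\omega^c(u_b\varphi(u_b))=u_b$ for row and column colors, and that $(\omega^c)'(0)\varphi(0)=1$ for a Plancherel color.

By (R2), $\omega^c$ has an analytic inverse $\xi^c$ near $0$, depending on $(P,t,\sigma)$. Choose a \emph{central} disc about $0$ whose boundary avoids the atoms. Take it so small that $\xi^c(u)/u$ is nonzero near its closure and agrees with $\varphi_*$ at the atoms inside it. Finitely many colors remain, with positions $u_j$ and signs $e_j$. Surround their positions by small discs, and let $U$ be the union of all these discs.

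Write $\cL^\circ$ for the restriction of $\cL$ to the central discs. Treating the $u_j$ and $\cL^\circ$ as parameters, we solve the finite system
\begin{equation}\label{eq:system}
P_a^c=\sum_{j\text{ in alphabet }c}e_jz_j^a+\cL^{\circ,c}\big((\xi^c)^a\big),\qquad\omega^c(z_j)=u_j
\end{equation}
for $(P,z)$. It has a solution given by $X_*$.

Consider a real vector in the kernel of the Jacobian there. It induces a bounded variation $\eta_b$ of each $\log x_b$, through $z_j$ or through $\xi^c(u_b)/u_b$. The linearized equations say that the variation of $P$ is the one induced by $\eta$, and that each $x_b\,\partial\hat f/\partial x_b$ has zero variation. Multiplying by $\eta_b$ and summing shows that $\hat f$ has second derivative zero in the direction $\eta$. Both terms of $\hat f$ contribute nonnegatively. By (R3) the first forces $\eta$ to come from a grading, and then the second forces $\eta=0$. So the Jacobian is invertible, and \eqref{eq:system} has a unique nearby analytic solution.

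Define
\[ S=\hat f(P)-\sum_je_ju_j\Big(1+\log\frac{z_j}{u_j}\Big)-\sum_c\cL^{\circ,c}\Big(u+u\log\frac{\xi^c}{u}\Big). \]
When we differentiate, the variations of $z_j$ and $\xi^c$ cancel by \eqref{eq:system}. Hence $\nabla_tS=\nabla_tf$ and $\partial S/\partial u_j=-e_j\log(z_j/u_j)$. The derivative in $\cL^{\circ,c}$ is evaluation at
\[ \psi=\sum_a\frac{\partial\hat f}{\partial P_a^c}(\xi^c)^a-u-u\log\frac{\xi^c}{u},\qquad\text{for which}\qquad\psi'=-\log\frac{\xi^c}{u}. \]
By uniqueness, $S$ is symmetric in the $u_j$ lying in any one disc. It is therefore an analytic function of finitely many of their power sums, which are linear in $\cL$. This defines $S$ on $\cB(U)$. On such a disc $\psi$ is a polynomial, and $e^{-\psi'(u_j)}=z_j/u_j$.

Finally, let $\nu$ be admissible. Multiply (R1) for $\hat f$ by a grading $\eta$ and sum over all colors. The contribution of $f$ is $e(\eta)$, and so is the sum of the right sides. Hence $\langle\eta,\Pi\ell\rangle=0$ for every grading, so $\Pi\ell=0$. Thus $\hat f$ and $f$ agree to first order at $X$.
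\end{proof}

\subsection{An explicit Markov chain}
For $\nu_{y,R}$ near $\nu_*$, set
\[ G_m(y)=D(y)R^{|y|}\sigma^{-|y^1|}e^{RS(\nu_{y,R},t,\sigma)},\qquad Q(y,y')=\langle F_ts_{y'},s_y\rangle. \]
We consider two chains that run from time $m$ to time $m-1$:
\[ \bP(y\to y')=Q(y,y')\frac{Z_{m-1}(y';t)}{Z_m(y;t)},\qquad\widetilde\bP(y\to y')=Q(y,y')\frac{G_{m-1}(y')}{\tau_m(y)G_m(y)}. \]
Here $\tau_m(y)$ is the normalizing constant. Both chains preserve admissibility.

\begin{Lemma}\label{lem:step}
There are a smaller union of discs $V$ and a function $E(\cL,t,\sigma)$, analytic for $\cL$ near $\cL_{\nu_*}$ in $\cB(V)$, such that for large $R$ and admissible $\nu=\nu_{y,R}$ near $\nu_*$,
\[ \log\tau_m(y)=\frac1m\big(E(\nu,t,\sigma)+O(1/R)\big). \]
Under $\widetilde\bP$, the one-step increment of $M_d(\nu^c)$ has mean and second moment $O(C^d/(mR))$.
\end{Lemma}
\begin{proof}
Let $\hbar=1/R$ and $\cL=\cL_\nu$. By \eqref{eq:contents}, removing a border strip with $a$ cells and largest content $Rz$ subtracts $\hbar\zeta_{z,a}$ from $\cL$, where
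\[ \zeta_{z,a}(g)=\frac{g(z+\hbar/2)-g(z+\hbar/2-a\hbar)}{\hbar}. \]
Let $\zeta$ be the sum of these functionals over the strips removed in passing from $y$ to $y'$. At the new scale $R-\sigma$, the functional of $y'$ is
\begin{equation}\label{eq:rescale}
\cL'(g)=(\cL-\hbar\zeta)\Big(g\Big(\frac{u}{1-\sigma\hbar}\Big)\Big).
\end{equation}
Therefore
\[ \frac{G_{m-1}(y')}{G_m(y)}=\frac{D(y')}{D(y)}\hbar^{|y|-|y'|}\sigma^{|y^1|-|y'^1|}\Psi(\cL,\zeta,\hbar), \]
where $\Psi=(1-\sigma\hbar)^{|y'|}\exp\big((R-\sigma)S(\cL')-RS(\cL)\big)$. On slightly smaller discs, $\Psi$ is analytic in all its arguments, including at $\hbar=0$, for $\zeta$ in any fixed ball. At $\hbar=0$,
\begin{equation}\label{eq:Psi0}
\Psi=\exp\Big(\sigma\big[\cL(u\psi')-S-\cL(u)\big]-\zeta(\psi)\Big).
\end{equation}

Expand $F_{t,\sigma}$ in power sums. The adjoint of $p_a$ removes border strips, so by \eqref{eq:frob} each factor $p_a$ acts on $\Psi$ by
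\[ (\cP_a\Psi)(\cL,\zeta,\hbar)=-\frac1{a\hbar}\oint\Psi(\cL,\zeta+\zeta_{z,a},\hbar)\prod_{j=0}^{a-1}\hat H_{\cL-\hbar\zeta}(z-j\hbar)\,\frac{dz}{2\pi i}. \]
Here the functionals and the contour belong to the alphabet of $p_a$, and $\hat H_\cL(z)$ is $\hbar H_\kappa(Rz)$ expressed through the functional of $\kappa$:
\[ \hat H_\cL(z)=z\exp\cL\Big(\log\frac{z-\hbar/2-u}{z+\hbar/2-u}\Big)=z\Big(1-\hbar\,\cL\Big(\frac1{z-u}\Big)+O(\hbar^2)\Big). \]
We take the contour just inside the discs on which $\Psi$ is defined, and then restrict $\cL$ and $\zeta$ to smaller discs inside the contour. Only boundedly many operators are composed, so we end with a fixed $V$.

Since $\Psi$ is analytic in $z$ inside the contour, the integral vanishes at $\hbar=0$. Thus $\cP_a\Psi$ is again analytic, and
\[ (\cP_a\Psi)(\cL,\zeta,0)=\cL\big(u\mapsto u^a\,\Psi(\cL,\zeta+\zeta_{u,a},0)\big),\qquad\zeta_{u,a}(g)=ag'(u). \]
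It follows that $\tau_m(y)$ is the value of an analytic function $\tau(\cL,\hbar,t,\sigma)$. By \eqref{eq:Psi0}, at $\hbar=0$ each $p_a$ is replaced by $\cL(u^a\varphi^a)=p_a(X)$. So for admissible $\nu$,
\[ \tau|_{\hbar=0}=F_{t,\sigma}(X)\exp\Big(-\sigma\Big[S+\int(1+\log\varphi)\,d\nu\Big]\Big)=1 \]
by \eqref{eq:S}. In the sparse case we also have $\tau=1$ identically at $\sigma=0$. The first claim follows, with $E=\sigma^{-1}\partial_\hbar\log\tau|_{\hbar=0}$, because $\sigma\hbar=1/m$.

For the second claim, multiply $\Psi$ by $e^{s\zeta(g)}$ with $g$ analytic and bounded by $1$ on $U$. At $\hbar=0$ this replaces $\varphi$ by $\varphi e^{sg'}$ in $X$. Differentiating at $s=0$ and using (R1) gives
\[ \widetilde\bE\,\zeta(g)=\sigma\cL(ug')+O(\sigma\hbar),\qquad\widetilde\bE\,|\zeta(g)|^2=O(\sigma). \]
By \eqref{eq:rescale}, the increment $\cL'(g)-\cL(g)$ has mean and second moment $O(\sigma\hbar^2)$. Take $g$ proportional to $u^d$.
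\end{proof}

Fix a neighborhood $\cN$ of $\nu_*$ on which (R4) and Lemma~\ref{lem:step} apply, and stop $\widetilde\bP$ if it leaves $\cN$. Norms are now taken in $\cB(V)$. For a path $y_M,y_{M-1},\dots,y_{m_0}$, write $\nu_m=\nu_{y_m,\sigma m}$ and $R_0=\sigma m_0$. Call the path \emph{good} if every $\nu_m$ lies in $\cN$ and
\[ \|\nu_{m_0}-\nu_M\|+\sum_{m=m_0}^M\frac{\|\nu_m-\nu_M\|}{m}\le R_0^{-\delta_0}. \]

\begin{Lemma}\label{lem:good}
There are $\delta_0>0$ and a neighborhood $\cN'\subset\cN$ such that, under both $\bP$ and $\widetilde\bP$, the path is good with probability tending to $1$ as $R_0\to\infty$. This is uniform in $M\ge m_0$, in $t$ and $\sigma$, and in the admissible starting state with $\nu_M\in\cN'$.
\end{Lemma}
\begin{proof}
We first show that, in each alphabet,
\begin{equation}\label{eq:L2}
\bE\,|M_d(\nu_m)-M_d(\nu_M)|^2\le C^d/R\qquad(R=\sigma m\ge2d).
\end{equation}
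For the stopped chain $\widetilde\bP$, this follows by summing the estimates of Lemma~\ref{lem:step}. Doob's inequality gives the same bound for the supremum over all times between $m$ and $M$.

For $\bP$, let $\chi(y)$ be either $R^dM_d(\nu_{y^c,R})$ or its square. This is a shifted symmetric polynomial in $y^c$ of degree $\Delta\in\{d,2d\}$ \cite{IO02}. By the Harish-Chandra isomorphism, it is the eigenvalue on $s_y$ of a differential operator $\mathcal D$ of order at most $\Delta$ on a large general linear group. The Leibniz rule shows that $F_t^{-m}\mathcal D(F_t^m)$ is a polynomial in $m$ of degree at most $\Delta$. Hence so is
\[ \bE\chi(y_m)=\frac{\langle F_t^{M-m}\mathcal D(F_t^m),s_{y_M}\rangle}{Z_M(y_M;t)}=\sum_{j\le\Delta}\binom mj\gamma_j. \]

We claim that $|\gamma_j|\le(C\sigma)^j(Cj)^\Delta$. In the dense case this holds because $\gamma_j$ is a $j$th finite difference at $0$ and $|y_i|\le Ci$. In the sparse case, condition on the number $p\le C\sigma M$ of steps that remove cells. Their times form a uniform $p$-subset, and the steps themselves form the chain for $F_t-1$, to which the preceding bound applies. If $p_m$ of them occur up to time $m$, then $\bE\binom{p_m}j\le\binom mj(p/M)^j$, and the left side is a constant multiple of $\binom mj$. This proves the claim.

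Consequently $R^{-\Delta}\bE\chi(y_m)$ is within $C^\Delta/R$ of a number independent of $m$. At $m=M$ the state is deterministic. Comparing $m$ with $M$ for both choices of $\chi$ gives \eqref{eq:L2}.

Now apply \eqref{eq:L2} and Chebyshev's inequality at times in a geometric progression with ratio close to $1$. Between two such times the states are nested, so \eqref{eq:contents} bounds the change in each moment in terms of the change in size. Thus, under either chain, any fixed number of moments stay close to those of $\nu_M$ with probability $1-O(1/R_0)$. By Lemma~\ref{lem:moments}(a), the path then stays in $\cN$.

On this event, Lemma~\ref{lem:moments}(b) with $d$ a small multiple of $\log R$ shows that $\|\nu_m-\nu_M\|$ has expectation $O(R^{-2\delta_0})$ for some $\delta_0>0$. Markov's inequality completes the proof.
\end{proof}

\begin{Theorem}\label{thm:power}
Let $\nu_*$ be regular. There is a constant $C_*>0$ with the following property. Suppose that $R=\sigma M\to\infty$, that $\nu=\nu_{y,R}$ is admissible and tends to $\nu_*$, and that $(t,\sigma)$ tends to the base values. Then
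\[ Z_M(y;t)\sim C_*\,D(y)\,R^{|y|}\sigma^{-|y^1|}\,R^{E(\nu,t,\sigma)}\,e^{RS(\nu,t,\sigma)}. \]
In the dense case, for each fixed $L$, the state at time $L$ has the limiting law
\begin{equation}\label{eq:lln}
\bP[y_L=y']\longrightarrow\langle F^L,s_{y'}\rangle\,s_{y'}(X_*)/F(X_*)^L.
\end{equation}
\end{Theorem}
\begin{proof}
Let $c_m(y)=Z_m(y;t)/(G_m(y)R^E)$, where $R$ and $E$ are evaluated at time $m$. By (R4), the two chains charge the same good paths. On such a path, Lemma~\ref{lem:step} and the Lipschitz continuity of $E$ give
\[ \prod_{m_0<m\le M}\tau_m(y_m)=(M/m_0)^{E(\nu_M,t,\sigma)}\big(1+O(R_0^{-\delta_0})\big). \]
The transition probabilities telescope, so
\begin{equation}\label{eq:compare}
\widetilde\bP(\text{path})=\bP(\text{path})\,\frac{c_M(y_M)}{c_{m_0}(y_{m_0})}\big(1+O(R_0^{-\delta_0}\log R_0)\big).
\end{equation}

\emph{Step 1: $c_M$ is bounded above and below on $\cN'$.} Fix $R_0$ so large that good paths have probability at least $1/2$ under both chains. After summing \eqref{eq:compare}, it suffices to bound $c_{m_0}$. In the dense case there are finitely many relevant states.

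In the sparse case, let $N=|y^1|=|y^2|$, which is bounded, and put $c'=c_1e^{t_{(1),(1)}}$. As $\sigma\to0$ we have $m_0\to\infty$ and $Z_{m_0}(y;t)\sim(c'm_0)^NN!\,D(y)$. At $\sigma=0$, (R1) makes $\varphi$ constant on each alphabet, and \eqref{eq:S} gives $e^{R_0S}=(c'N/(eR_0))^N$. Hence
\begin{equation}\label{eq:stirling}
Z_{m_0}(y;t)/G_{m_0}(y)\longrightarrow N!\,(e/N)^N\qquad(\sigma\to0),
\end{equation}
and the bounds follow.

\emph{Step 2: proof of \eqref{eq:lln}.} Replace $F$ by $F^L$, noting that $F_t^L=(F^L)_{t'}$ with $t'\to0$. After conditioning on the first $M\bmod L$ steps, we may assume that $L=1$. By Step~1, $\log Z_M(y;t)$ equals $MS(\nu,t,1)+O(\log M)$ plus a term independent of $t$, on a fixed neighborhood of $t=0$. It is convex in $t$. So $M^{-1}\nabla_t\log Z_M$ converges to $(\nabla_tf)(X_*)$ as $t\to0$ and $M\to\infty$. Its $y'$-component is $\bP[y_1=y']$, which proves \eqref{eq:lln}.

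\emph{Step 3: $c_M$ converges.} Let $\gamma(y)=1/c_{m_0}(y)$ on $\cN'$, and let $\gamma(y)=1$ elsewhere. By Step~1, $\gamma$ is bounded above and below uniformly in large $R_0$. Summing \eqref{eq:compare} and using Lemma~\ref{lem:good} gives
\[ c_M(y_M)\,\bE\gamma(y_{m_0})=1+o(1), \]
where the error tends to $0$ when first $M$ and then $R_0$ tends to infinity.

In the dense case, $\bE\gamma(y_{m_0})$ converges for each fixed $m_0$, by \eqref{eq:lln}. In the sparse case, \eqref{eq:stirling} and Stirling's formula give
\[ \gamma(y_{m_0})=(1+o(1))(2\pi R_0)^{-1/2}R_0^{E(\nu_*,0,0)} \]
on good paths, in the same order of limits. In both cases $c_M(y_M)$ is a Cauchy sequence. Interleaving two sequences shows that its limit depends only on $\nu_*$.
\end{proof}

\section{Block statistics on $\SSYT(\lambda,\mu)$}\label{sec:blocks}

We now consider a sequence with $n\to\infty$ of one of two kinds. We pass to subsequences freely, so that all the measures below converge.
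\begin{itemize}
\item[(G)] The hypotheses of Theorem~\ref{thm:gen} hold, $\mu_1=k$, and the proportion of parts equal to $j$ tends to $\pi_j$. Put $A=n$ and $r=0$.
\item[(R)] We have $\mu=(k^n)$ and $A=\aft_k(\lambda)\ge n^{1/5}$. Each $\lambda_j'/n$ converges, and $r\le k$ is the number of limits equal to $1$.
\end{itemize}
In case (R), $r=k$ implies $A=o(n)$, and $A=o(n)$ implies $A=a_r(\lambda)$.

\subsection{Regularity}

\begin{Lemma}\label{lem:exist}
Let $\pi_1,\dots,\pi_k\ge0$ have sum $1$. Let $\nu$ be a Thoma measure of mass $\sum_ii\pi_i$ whose column colors have masses $m_1\ge m_2\ge\cdots$, padded with zeros. Suppose that
\[ m_1+\dots+m_j<\sum_i\pi_i\min\{i,j\}\qquad(1\le j<\max\{k,2\}). \]
Then there is a function $\varphi$, bounded above and away from $0$, such that $X=X(\nu,\varphi)$ satisfies $h_k(X)>0$ and
\[ x_b\frac{\partial}{\partial x_b}\sum_i\pi_i\log h_i(X)=m_b\qquad\text{for all }b. \]
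Moreover, $\pi_jh_{j+1}(X)>0$ for some $j$.
\end{Lemma}
\begin{proof}
First suppose that there are finitely many colors. The weighted Minkowski sum of the Newton polytopes of the $h_i$ consists of the nonnegative vectors of the right total mass in which any $j$ column colors have mass at most $\sum_i\pi_i\min\{i,j\}$. The hypothesis puts $(m_b)$ in its relative interior. So the function $\sum\pi_i\log h_i(X)-\sum m_b\log x_b$, which is convex in $(\log x_b)$, has a minimum, unique up to scaling. This solves the equations, and colors with equal positions receive equal parameters.

In general, merge the colors in a shrinking neighborhood of $0$ into the Plancherel color. Normalize the resulting solutions by $p_1=1$, and take a limit $X$ in the Thoma simplex. Suppose that $h_k(X)=0$. Then $X$ consists of $j<k$ column colors. In the approximations the other colors have total parameter tending to $0$, and they satisfy $h_{l+1}\le p_1h_l$. The equations then force the total mass of the $j$ colors to tend to $\sum_i\pi_i\min\{i,j\}$, a contradiction. So $h_i(X)>0$ for all $i\le k$.

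We have $h_i/p_1\le\partial h_i/\partial x_b\le C$ and $\partial h_i/\partial x_b=h_{i-1}+O(x_b)$. Thus the ratios $x_b/m_b$ are uniformly bounded above and below, and they are equicontinuous at position $0$. We may therefore pass to the limit in the equations.

If the last assertion failed, $X$ would consist of exactly $k$ column colors and $\pi_k$ would be $1$. Each color would then have mass $1$, contrary to the hypothesis for $j=1$.
\end{proof}

Cut $\lambda$ after its $r$th column. Let $\kappa$ be the right piece, and let $\tilde\kappa$ be the complement of the left piece in the rectangle $(r^n)$, rotated to form a partition. A \emph{loose tableau} is a semistandard filling of the two pieces, with no condition across the cut. It is a tableau of a disconnected skew shape. Every tableau of shape $\lambda$ is a loose tableau with the same column reading word.

In case (G), take
\[ F=\sum_{j=1}^kh_j\otimes p_1^{(j)},\qquad y=\big(\lambda,(n_1),\dots,(n_k)\big), \]
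where $\mu$ has $n_j$ parts equal to $j$ and each $p_1^{(j)}$ belongs to its own alphabet. Then $\langle F^n,s_y\rangle$ counts tableaux of shape $\lambda$ whose content is any rearrangement of $\mu$.

In case (R), take
\[ F=\sum_{e=0}^rh_{k-r+e}\otimes h_e,\qquad y=(\kappa,\tilde\kappa), \]
omitting the second alphabet if $r=0$. Complementing the columns of the left piece gives a tableau of shape $\tilde\kappa$. So $\langle F^n,s_y\rangle$ counts loose tableaux of content $(k^n)$.

\begin{Lemma}\label{lem:regular}
For every $L$, the limit of the measures of $y$ is regular for $F^L$. Here we use the sparse case, with $\sigma=LA/n$, when $r=k$, and the dense case otherwise. Moreover, a uniform loose tableau is a tableau of shape $\lambda$ with probability tending to $1$.
\end{Lemma}
\begin{proof}
If $r=k$, the base function is $f=Lp_1\otimes p_1$, and both masses are $1$. Take $\varphi_*=L^{-1/2}$. Conditions (R1)--(R3) are immediate, and (R4) follows from the terms $1$ and $s_1\otimes s_1$. In the dense cases it suffices to take $L=1$.

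In case (G), let $X$ be given by Lemma~\ref{lem:exist}. If $\pi_j>0$, give the $j$th extra alphabet one row color with parameter $\pi_j/h_j(X)$. Then (R1) holds, and (R2) follows from $h_j(X)>0$ for $j\le k$. For (R3), choose $j$ with $\pi_jh_{j+1}(X)>0$. For any two colors of $X$, some monomial in $h_j(X)$ remains a monomial of $h_j(X)$ when one factor of the first color is replaced by the second. So zero variance makes $\eta$ constant on $X$, and then $\eta$ extends to a grading. Condition (R4) is the dominance criterion, whose nontrivial inequalities are strict in the limit.

In case (R) with $r<k$, we have $|\tilde\kappa|=o(n)$ and $\lim\kappa_1'/n<1$. Apply Lemma~\ref{lem:exist} with all parts equal to $k-r$, and give the second alphabet no colors. Since $h_{k-r+1}(X)>0$, conditions (R1)--(R3) follow as before. Condition (R4) follows from dominance, using only the terms $e=0,1$.

For the last assertion, let $r\ge1$, and let $(\kappa^{(i)},\tilde\kappa^{(i)})$ be the state formed by the letters up to $i$. The condition across the cut is
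\begin{equation}\label{eq:cut}
\ell(\kappa^{(i)})+\ell(\tilde\kappa^{(i)})\le i\qquad\text{for all }i.
\end{equation}
The increments of $|\tilde\kappa^{(i)}|$ are exchangeable with mean $o(1)$. By the maximal inequality for reverse martingales, $\sup_i|\tilde\kappa^{(i)}|/i\to0$ in probability. This settles the case $r=k$, where $|\kappa^{(i)}|=|\tilde\kappa^{(i)}|$.

If $r<k$, Lemma~\ref{lem:good} gives a constant $c<1$ such that $\ell(\kappa^{(i)})\le ci$ for all $i\ge i_0$, with probability close to $1$ when $i_0$ is large. For $i<i_0$ we have $\tilde\kappa^{(i)}=\varnothing$ with probability tending to $1$. Thus \eqref{eq:cut} holds with probability tending to $1$.
\end{proof}

\subsection{A Wick formula}

\begin{Proposition}\label{prop:wick}
In cases \textup{(G)} and \textup{(R)}, let $w_1,\dots,w_d$ be block statistics on disjoint blocks, and put $\bar w_a=w_a-\bE w_a$. Then $\bE\bar w_a\bar w_b=O(A/n^2)$ for $a\ne b$, and
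\[ \bE\prod_{a=1}^d\bar w_a=\sum_{\text{perfect matchings}}\ \prod_{\{a,b\}}\bE\bar w_a\bar w_b+o\big((\sqrt A/n)^d\big). \]
\end{Proposition}
\begin{proof}
Let $L$ be the total length of the blocks. Divide the first $LM$ letters into $M=\lfloor n/L\rfloor$ groups of $L$ letters, and divide each group into blocks of the given lengths. Let $Y_a$ be the sum of the $M$ resulting copies of $w_a$. All these blocks are disjoint, so exchangeability gives
\begin{equation}\label{eq:copies}
\bE\prod_a(Y_a-\bE Y_a)=M^d\,\bE\prod_a\bar w_a.
\end{equation}

We first work with loose tableaux, conditioned on the positions and contents of the last $n-LM$ letters. Decompose each group according to the terms $s_{y'}$ of $F^L$. In case (G), $y'$ records the shape of the group and the multiset of its contents. In case (R), we restrict the $GL_n$-module $V_\kappa\otimes V_{\tilde\kappa}^*\otimes\det^r$ to a product of copies of $GL_L$, and $y'=(\rho,\tilde\rho)$ labels the factor $V_\rho\otimes V_{\tilde\rho}^*\otimes\det^r$.

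Given these labels, the groups are independent, with laws depending only on their labels. Hence, for the polynomial $F^L$ and the state $y$ at time $M$,
\[ \bE e^{s\cdot Y}=\frac{Z_M(y;t(s))}{Z_M(y;0)},\qquad t_{y'}(s)=\log\bE[e^{s\cdot w}\mid y']. \]
We put $t_{y'}=0$ for labels that cannot occur. In the sparse case we first subtract constants from the $w_a$ so that $t_\varnothing=0$.

Let $s=O(A^{-1/2})$. Then $|s|\log R\to0$, since $A\ge n^{1/5}$. Theorem~\ref{thm:power} gives
\[ \log\bE e^{s\cdot Y}=\Phi(s)-\Phi(0)+o(1),\qquad\Phi(s)=RS(\nu,t(s),\sigma). \]

We claim that the second and third derivatives of $\Phi$ are $O(A)$. This is clear unless $A=o(R)$. In that case we are in (R) with $r<k$, the limit $\nu_*$ is a single row color, and $\|\nu-\nu_*\|=O(A/n)$. By \eqref{eq:S}, $S(\nu_*,t,1)$ is a constant plus $t_{y_0}$, where $y_0=(((k-r)L),\varnothing)$. The label $y_0$ determines every $w_a$, so $t_{y_0}(s)$ is linear in $s$. The claim follows from the analyticity of $S$.

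The conditioning changes $\nu$ by $O(1/R)$, and hence changes the derivatives of $\Phi$ by $O(1)$. Our estimates hold along every sequence of conditionings, so we may remove it. Thus, along a subsequence, $(Y-\nabla\Phi(0))/\sqrt A$ has moment generating functions converging to that of a centered, possibly degenerate, Gaussian vector.

Passing from loose tableaux to tableaux amounts to conditioning on an event of probability tending to $1$. This preserves the limit law and the boundedness of exponential moments. So all moments converge, and the result follows from \eqref{eq:copies} and Wick's formula for Gaussian vectors.
\end{proof}

\subsection{Shapes of small aft}
In this subsection $\mu=(k^n)$ and $1\le A=a_r(\lambda)=o(n)$, with no other lower bound on $A$. We associate $A$ \emph{excitations} to each tableau.

If $r<k$, a letter has one \emph{hole} for each of the first $r$ columns that omits it. It has one \emph{box} for each of its occurrences outside both the first $r$ columns and the first row. Holes and boxes are the excitations. If $r=k$, a letter has one excitation for each of its occurrences beyond column $k$.

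A block with no excitations has the shape $(r^{|B|})+((k-r)|B|)$. By exchangeability, a block of fixed length has this shape with probability $1-O(A/n)$.

\begin{Lemma}\label{lem:sparse}
Put $\bar\eps_i=\eps_i-(k-r)$.
\begin{enumerate}[(a)]
\item Four consecutive letters carry two or more excitations with probability $O(A^2/n^2)$.
\item If the letters $i,i+1$ carry at most one excitation, then $\bar\eps_i=0$ unless $i+1$ is excited. In that case $\bar\eps_i=-1$ for a box, and $\bar\eps_i=1$ otherwise.
\item If $A^2=o(n)$, the excited letters, with their kinds, are within total variation distance $O(A^2/n)$ of $A$ independent uniform letters with prescribed kinds.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $r<k$, loosen the tableau further by detaching the first row of $\kappa$ from the remainder $\bar\kappa$. The numbers $e_i$ of boxes and $\tilde e_i$ of holes then have joint law proportional to $K_{\bar\kappa,e}K_{\tilde\kappa,\tilde e}$, subject to $e_i\le k-r+\tilde e_i$. If $r=k$, use loose tableaux, for which the weight is $K_{\kappa,e}K_{\tilde\kappa,e}$. In both cases the letters are exchangeable.

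Suppose that for each $i$, the letters up to $i$ carry fewer than $i/2$ excitations. Then \eqref{eq:cut} holds, and so does the column condition below the first row of $\kappa$. By the maximal inequality, this fails with probability at most $2A/n$. It therefore suffices to prove (a) and (c) in the loosened model.

Move one excitation from its letter to an unexcited letter, choosing a box if the letter has one. This does not decrease the weight, because Kostka numbers are monotone in dominance order. Starting with at least two excitations in a block of four letters, there are at least $n-A-4$ targets outside the block. Each result has at most $4A$ preimages and still has an excitation in the block, an event of probability at most $4A/n$. This proves (a).

The same argument applies to any two letters. So all excitations lie on distinct letters with probability $1-O(A^2/n)$. The weight is constant on such configurations, which proves (c).

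For (b), read the first $r$ columns, then the rest of the tableau by rows from the bottom. Delete the matched pairs that come from columns containing both $i$ and $i+1$, and put $j=k-r$. If $r<k$, the remaining word is
\[ \begin{array}{c|cc}
 & \text{at }i & \text{at }i+1\\ \hline
\text{hole} & (i+1)\,i^{j+1}(i+1)^j & i^{j+1}(i+1)^{j+1}\\
\text{box} & i^{j}(i+1)^j & (i+1)\,i^j(i+1)^{j-1}
\end{array} \]
If $r=k$, it is $(i+1)\,i$ for an excitation at $i$, and $i\,(i+1)$ for one at $i+1$. Now count the unmatched letters $i+1$.
\end{proof}

\section{Asymptotic normality for $\ch$ on $\SSYT(\lambda,\mu)$}\label{sec:an}

We remain in case (G) or (R), and we write $\cX=\cX_{\lambda\mu}$.

\begin{Lemma}\label{lem:lower}
We have $\liminf\Var\cX/(n^2A)>0$.
\end{Lemma}
\begin{proof}
We apply Lemma~\ref{lem:var}. Suppose first that $A=o(n)$. By Lemma~\ref{lem:sparse}(a,b) and exchangeability, $\bE\bar\eps_i^2\sim A/n$ and $\bE\bar\eps_i=O(A/n)$. Also $\bE\bar\eps_i\bar\eps_{i+1}$ and $\bE\bar\eps_i\bar\eps_{i+2}$ are $O(A^2/n^2)$. Hence $v\sim v_0\sim A/n$, as required.

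Now let $A=\Theta(n)$, and let $X$ be the specialization of the first alphabet in Lemma~\ref{lem:regular}. It is not a single row color, by the hypothesis on $\lambda_1$ or on $\aft_k(\lambda)$. In case (G), choose $j$ with $\pi_jh_{j+1}(X)>0$ and consider letters of multiplicity $j$. In case (R), let $j=k-r$.

By \eqref{eq:lln}, a block of $L$ such letters has, in the limit, the shape $(r^L)+\rho$ with probability $K_{\rho,(j^L)}s_\rho(X)/h_j(X)^L$. Under this law, disjoint sub-blocks are independent. So $(\eps_i)$ converges to a stationary, $1$-dependent sequence with values in $[0,j]$. It suffices to prove that $v>0$ for this sequence.

We use Gordin's martingale decomposition \cite{Gor69}. Let $\mathcal F_i$ be generated by the $\eps_l$ with $l\le i$, and put $g_i=\bE[\eps_i\mid\mathcal F_{i-1}]$. Then $\eps_i-g_i+g_{i+1}-\bE\eps_i$ is a stationary martingale difference sequence with variance $v$. If $v=0$, the centered partial sums of $(\eps_i)$ are bounded by $j$.

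Suppose that $h_l(X)>0$ for all $l$. Then arbitrarily long runs with $\eps_i=j$ occur with positive probability, while $\bE\eps_i<j$ because $s_{(2j-1,1)}(X)>0$. Otherwise $X$ consists of finitely many column colors, and there are at least $j+1$ of them. Then $s_{(j^L)}(X)>0$ gives arbitrarily long runs with $\eps_i=0$, while $\bE\eps_i>0$ because $s_{(j+1,j-1)}(X)>0$. In both cases the centered sums are unbounded, so $v>0$.
\end{proof}

\begin{Theorem}\label{thm:main}
In cases \textup{(G)} and \textup{(R)}, $\cX$ is asymptotically normal and $\Var\cX=\Theta(n^2A)$. In particular, Theorem~\ref{thm:gen} holds.
\end{Theorem}
\begin{proof}
All power series in this proof are formal, and all estimates are coefficientwise. In Lemma~\ref{lem:mayer}, write $w_B=b_{|B|}+\bar w_B$ with $b_{|B|}(s)=\bE w_B(s)$. Let $\Xi_N(s)=\sum_\cP\prod_{B\in\cP}b_{|B|}(s)$, summed over set partitions of $[N]$. Then
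\begin{equation}\label{eq:expand}
\bE e^{s\cX}=\sum_{\{B_1,\dots,B_l\}}\Xi_{n-|B_1|-\dots-|B_l|}(s)\ \bE\prod_{i=1}^l\bar w_{B_i}(s),
\end{equation}
where the sum is over collections of disjoint subsets of $[n]$, each of size at least $2$.

The series $\Xi_N$ is the partition function of a gas of disjoint subsets. Its logarithm is a sum over connected clusters of subsets \cite{KP86}. Since $b_j=O(s^{j-1})$, a cluster contributing to $s^d$ covers at most $d+1$ points. Thus
\[ [s^d]\log\Xi_N=\sum_{j\le d+1}\binom Nj\gamma_{d,j}, \]
where each $\gamma_{d,j}$ is a universal polynomial in the coefficients of the $b_i$. For $d=1$, this equals $\binom N2[s]b_2$, which is $\bE\cX$ when $N=n$.

We claim that $\gamma_{d,j}=O(A/n)$ for $d\ge2$. This is clear if $A=\Theta(n)$. If $A=o(n)$, the $b_i$ differ by $O(A/n)$ from their values for the shape $(r^n)+((k-r)n)$. For those values, Lemma~\ref{lem:mayer} identifies $\Xi_N$ with a Kostka--Foulkes polynomial having a single term. Its logarithm is linear in $s$, and the claim follows.

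Now put $s=\theta/(n\sqrt A)$. For $d\ge2$, the coefficient of $\theta^d$ in $\log\Xi_N$ is $O(A^{1-d/2})$ when $N\le n$. Hence, for each fixed $j$,
\[ e^{-s\bE\cX}\,\Xi_{n-j}(s)=e^{\beta_n\theta^2}+o(1), \]
where $\beta_n$ is bounded and independent of $j$.

Consider the terms of \eqref{eq:expand} in which $|B_i|=j_i$ and we take the coefficient of $s^{d_i}$ from $\bar w_{B_i}$. Necessarily $d_i\ge j_i-1\ge1$. By Proposition~\ref{prop:wick}, these terms contribute at most a constant times
\[ \prod_{i=1}^ln^{j_i}(n\sqrt A)^{-d_i}\frac{\sqrt A}{n}=\prod_{i=1}^ln^{j_i-1-d_i}A^{(1-d_i)/2}. \]
This tends to $0$ unless every $d_i=1$ and every $j_i=2$.

There are $(1+o(1))(n^2/2)^l/l!$ collections of $l$ disjoint pairs. Let $c_n=O(A/n^2)$ be the covariance of $[s]w_B$ on two disjoint pairs. By Proposition~\ref{prop:wick}, the surviving terms sum to $\exp(n^4s^2c_n/8)+o(1)$. We conclude that
\[ \bE\exp\Big(\theta\,\frac{\cX-\bE\cX}{n\sqrt A}\Big)=e^{\beta_n'\theta^2}+o(1) \]
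with $\beta_n'$ bounded. Lemma~\ref{lem:lower} bounds $\beta_n'$ away from $0$. So every moment of $\cX^*$ converges to the corresponding normal moment, and the method of moments applies. Since every subsequence has a further subsequence to which this argument applies, the conclusions hold for the original sequence.
\end{proof}

\section{Uniform sum limits for $\ch$ on $\SSYT(\lambda,\mu)$}\label{sec:ih}

It remains to treat the shapes whose aft is too small for case (R).

\begin{Lemma}\label{lem:ih}
Let $\mu=(k^n)$ with $n\to\infty$, and suppose that $1\le A=\aft_k(\lambda)\le n^{1/5}$. Then $\Var\cX_{\lambda\mu}\sim n^2A/12$. The law of $\cX^*_{\lambda\mu}$ tends to $\IH_M^*$ if $A=M$ is constant, and to the standard normal law if $A\to\infty$.
\end{Lemma}
\begin{proof}
By \eqref{eq:energy}, $\cX_{\lambda\mu}$ has the law of $Y=\sum_i(n-i)\bar\eps_i$ up to an additive constant. By Lemma~\ref{lem:sparse}, we can couple $Y$ with
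\[ Y'=\sum_{a=1}^A\pm J_a \]
so that $Y=Y'$ with probability $1-O(A^2/n)$. Here the $J_a$ are independent and uniform on $[n]$, and the signs are fixed by $\lambda$.

Both variables are $O(nA)$, since $\bar\eps_i$ vanishes unless $i$ or $i+1$ is excited. Therefore $\bE(Y-Y')^2=O(nA^4)=o(n^2A)$. After centering, the signs do not affect the law of $Y'$. The assertions are classical for $Y'$, and so they hold for $Y$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:an} and \ref{thm:all}]
Every sequence has a subsequence of one of three kinds.

If $\aft_k(\lambda)\to\infty$, then $n\to\infty$, and Theorem~\ref{thm:main} and Lemma~\ref{lem:ih} give a normal limit. If $n\to\infty$ and $\aft_k(\lambda)=M$ is constant, then $M\ge1$ because $\cX_{\lambda\mu}$ is non-constant, and the limit is $\IH_M^*$. If $n$ is bounded, only finitely many laws occur, and all are discrete.

The normal law, the laws $\IH_M^*$ for different $M$, and the discrete laws are mutually distinct. This gives both classifications. The estimate for the variance follows from the same two results by passing to subsequences.
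\end{proof}

\section{Future work}\label{sec:future}

Our estimates are not uniform in $k$. A single step of the chain in Section~\ref{sec:power} must remove a bounded number of cells. We expect that the classification persists for all representations, but we have not proved this.

\begin{Conjecture}
Along any sequence of irreducible representations of $PGL_n$ with $n\to\infty$, the generalized exponents are asymptotically normal if and only if the $\ell^1$-distance from the highest weight to the highest weights of the symmetric powers $S^{jn}(\mathbb C^n)$, $j\ge0$, and their duals tends to infinity.
\end{Conjecture}

For bounded contents with unequal parts, Theorem~\ref{thm:gen} leaves open the shapes near a wall. Several scales can then occur at once, and the list of limit laws is likely to be longer than the one in Theorem~\ref{thm:all}.

Finally, Theorem~\ref{thm:power} concerns real $t$ only. A version for complex $t$ would be a natural first step toward a local limit theorem for charge, and toward unimodality of $K_{\lambda\mu}(q)$ near its mean.

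\begin{thebibliography}{BKS20}

\bibitem[BKS20]{BKS20} S.~C. Billey, M.~Konvalinka, and J.~P. Swanson. Asymptotic normality of the major index on standard tableaux. \emph{Adv. in Appl. Math.}, 113:101972, 2020.

\bibitem[BS22]{BS22} S.~C. Billey and J.~P. Swanson. The metric space of limit laws for $q$-hook formulas. \emph{Comb. Theory}, 2(2), 2022.

\bibitem[BO17]{BO17} A.~Borodin and G.~Olshanski. \emph{Representations of the Infinite Symmetric Group}. Cambridge University Press, 2017.

\bibitem[Ful97]{Ful97} W.~Fulton. \emph{Young Tableaux}. Cambridge University Press, 1997.

\bibitem[GP92]{GP92} A.~M. Garsia and C.~Procesi. On certain graded $S_n$-modules and the $q$-Kostka polynomials. \emph{Adv. Math.}, 94:82--138, 1992.

\bibitem[Gor69]{Gor69} M.~I. Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR}, 188:739--741, 1969.

\bibitem[Hes80]{Hes80} W.~H. Hesselink. Characters of the nullcone. \emph{Math. Ann.}, 252:179--182, 1980.

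\bibitem[IO02]{IO02} V.~Ivanov and G.~Olshanski. Kerov's central limit theorem for the Plancherel measure on Young diagrams. In \emph{Symmetric Functions 2001}, pages 93--151. Kluwer, 2002.

\bibitem[Kos63]{Kos63} B.~Kostant. Lie group representations on polynomial rings. \emph{Amer. J. Math.}, 85:327--404, 1963.

\bibitem[KP86]{KP86} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, 103:491--498, 1986.

\bibitem[KS15]{KS15} S.~Kousidis and E.~Schulte-Geers. Distributions defined by $q$-supernomials, fusion products, and Demazure modules. \emph{Electron. J. Combin.}, 22(1):P1.56, 2015.

\bibitem[LS78]{LS78} A.~Lascoux and M.-P. Sch\"utzenberger. Sur une conjecture de H.~O. Foulkes. \emph{C. R. Acad. Sci. Paris}, 286:A323--A324, 1978.

\bibitem[Lus83]{Lus83} G.~Lusztig. Singularities, character formulas, and a $q$-analog of weight multiplicities. \emph{Ast\'erisque}, 101--102:208--229, 1983.

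\bibitem[Mac95]{Mac95} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Oxford University Press, second edition, 1995.

\bibitem[MN22]{MN22} P.-L. M\'eliot and A.~Nikeghbali. Asymptotics of the major index of a random standard tableau. arXiv:2210.13022, 2022.

\bibitem[NY97]{NY97} A.~Nakayashiki and Y.~Yamada. Kostka polynomials and energy functions in solvable lattice models. \emph{Selecta Math.}, 3:547--599, 1997.

\bibitem[PR18]{PR18} O.~Postnova and N.~Reshetikhin. On multiplicities of irreducibles in large tensor product of representations of simple Lie algebras. arXiv:1812.11236, 2018.

\bibitem[SW99]{SW99} A.~Schilling and S.~O. Warnaar. Inhomogeneous lattice paths, generalized Kostka polynomials and $A_{n-1}$ supernomials. \emph{Comm. Math. Phys.}, 202:359--401, 1999.

\bibitem[\'Sni06]{Sn06} P.~\'Sniady. Gaussian fluctuations of characters of symmetric groups and of Young diagrams. \emph{Probab. Theory Related Fields}, 136:263--297, 2006.

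\bibitem[TZ04]{TZ04} T.~Tate and S.~Zelditch. Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers. \emph{J. Funct. Anal.}, 217:402--447, 2004.

\bibitem[TT26]{TT26} C.~Th\"ale and P.~Tuchel. Mod-phi convergence for random variables with cyclotomic generating functions. arXiv:2608.14143, 2026.

\bibitem[VK81]{VK81} A.~M. Vershik and S.~V. Kerov. Asymptotic theory of characters of the symmetric group. \emph{Funct. Anal. Appl.}, 15:246--255, 1981.

\end{thebibliography}
\end{document}
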